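\documentclass[a4paper,conference]{IEEEtran}

\usepackage{amsmath,amsfonts,cite}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Worst-Case Group Testing Attains \\ the Counting Bound at Low Constant Prevalence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We consider adaptive group testing in which a deterministic algorithm must find $K$ defective items among $N$ with certainty, and is charged for its worst case. We show that there is an absolute constant $p_0>0$ such that $\log_2\binom NK+o(K)$ tests suffice whenever $K\to\infty$ and $K\le p_0N$. This removes the term linear in $K$ from the bounds of Hwang and Allemann, and shows that the zero-error capacity in the linear regime is exactly one bit per test at every prevalence up to $p_0$. The capacity is unchanged if $K$ is unknown. We also allow arbitrary dependence between items: if no conditional probability of being defective exceeds $p_0$, then one algorithm finds every defective set within $o(N)$ tests of its Shannon code length.
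\end{abstract}

\section{Introduction}

Group testing goes back to Dorfman \cite{dorfman}. There are $N$ items, of which an unknown set $\K$ of size $K$ is defective. A test takes a pool of items and reports whether the pool meets $\K$, and the aim is to determine $\K$ with few tests.

A test has two outcomes, so it yields at most one bit. Finding $\K$ with certainty therefore takes at least $\log\binom NK$ tests in the worst case, where $\log$ is to base $2$ throughout. This is the \emph{counting bound}. As in \cite{BJA}, an algorithm using $T$ tests has \emph{rate} $\log\binom NK/T$, and the \emph{capacity} is the best rate that is possible asymptotically. Capacity $1$ means that, to first order, pooled tests are as useful as arbitrary yes/no questions.

For nonadaptive testing with small error probability, the capacity is known. Aldridge, Johnson and Scarlett \cite{AJS} showed that constant column weight designs improve on Bernoulli designs when $K=\Theta(N^\theta)$, and Coja-Oghlan \emph{et al.} \cite{CGHL} proved that the capacity over all designs is $\min\{1,(\ln2)(1-\theta)/\theta\}$. This vanishes as $\theta\to1$. In the \emph{linear regime} $K\sim pN$, which is the setting of Dorfman's problem, nonadaptive pooling does not improve on individual testing \cite{individual}.

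In this paper we consider adaptive testing under the strictest criterion. We write $M(K,N)$ for the least number of tests with which a deterministic adaptive algorithm can identify every defective set of size $K$. Determining $M(K,N)$ is the basic problem of combinatorial group testing \cite{du}. Hwang's generalized binary splitting algorithm \cite{hwang} exceeds the counting bound by at most one test per defective, and Allemann \cite{allemann} reduced this constant (see Table~\ref{tab} and the survey \cite{survey}). In the linear regime, a constant loss per defective is a loss of rate. Aldridge \cite{linear} obtains zero-error rates above $0.9$ for all $p\le1/2$.

\begin{table}
\caption{Upper bounds on $M(K,N)-\log\binom NK$}
\label{tab}
\centering
\begin{tabular}{lll}
\hline
 & Bound & Range\\
\hline
Hwang \cite{hwang} & $K$ & $N\ge2K$\\
Allemann \cite{allemann} & $0.255K+O(\log K)$ & $N\ge2K$\\
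Allemann \cite{allemann} & $0.187K+O(\log K)$ & $N\ge38K$\\
Theorem \ref{mainthm} & $o(K)$ & $N\ge K/p_0$\\
\hline
\end{tabular}
\end{table}

Our main result (Theorem \ref{mainthm}) is that this loss can be removed altogether. There is an absolute constant $p_0>0$ such that
\[
  M(K,N)=\log\binom NK+o(K)
\]
as $K\to\infty$, uniformly over $N\ge K/p_0$. In particular, the zero-error capacity in the linear regime equals $1$ for every fixed $p\le p_0$. Some restriction on $p$ is needed, since individual testing is optimal for $p>1-\log_32\approx0.369$ \cite{RC}.

In addition, we show that the same capacity is reached without knowledge of $K$ (Theorem \ref{univthm}), and we extend the result to priors with arbitrary dependence between the items (Theorem \ref{corrthm}). All of these bounds hold for each individual defective set.

The difficulty is that rate $1$ in the worst case leaves no room for a constant imbalance per test, since an adversary can always give the answer that leaves more candidate sets. At a fixed prevalence, adding one item to a pool changes the balance by a fixed amount, so halving cannot be arranged just by choosing pool sizes. It has to be arranged using items whose odds have been altered by earlier tests, and the adversary controls which such items are available.

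We do not build such a strategy directly. We instead attach a \emph{price} to each kind of item, namely its marginal cost in a large mixed population. Treating two items as one gives an inequality between prices. We then show that this inequality alone forces a rare item to cost no more than its information content.

We briefly describe the earlier work that is closest to ours, and the ideas that we borrow.

Sobel and Groll \cite{SG} introduced nested algorithms, which keep splitting one positive pool until a defective is found. Zaman and Pippenger \cite{ZP} analyse the best such algorithm on average as $p\to0$. Sobel \cite{sobel} showed that nested algorithms need not be optimal.

Chang and Hwang \cite{CH} meet the counting bound exactly when two disjoint sets each contain one defective, using tests that draw on both sets. The idea of sharing a test between unfinished subproblems is essential here too.

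The pairing step in Lemma \ref{pricelem} is that of classical pairwise testing \cite{ungar,HHW}. Our use of a dual functional for an amortized cost is in the spirit of Strassen's asymptotic spectra \cite{strassen}. The inequality that results is a one-sided, worst-case relative of the fundamental equation of information \cite{AD}.

The paper is arranged as follows. Section \ref{pricesec} constructs the prices and derives the inequality they satisfy. Section \ref{ineqsec} analyses this inequality. Section \ref{mainsec} proves the main theorem, and Section \ref{corrsec} treats unknown prevalence and dependent items.

\section{Weights and prices} \label{pricesec}

In this section an algorithm is deterministic, has no information about $K$, and must identify every possible defective set.

We give each item a \emph{type} $(x,y)\in(0,\infty)^2$. The \emph{weight} of the item is $x$ if it is nondefective and $y$ if it is defective. The \emph{regret} of an algorithm on a given defective set is
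\[
  \text{number of tests}+\sum_{\text{items}}\log(\text{weight}).
\]
For a finite collection of items, let $R$ be the minimum over algorithms of the maximum regret over defective sets. If all items have type $(1-p,p)$, then the regret is the excess of the number of tests over the Shannon code length at prevalence $p$.

We record three properties of $R$.
\begin{enumerate}
\item[(R1)] $R$ is subadditive over disjoint unions, since the parts can be solved separately.
\item[(R2)] Adding an item of type $(x,y)$ changes $R$ by an amount between $\log\max\{x,y\}$ and $1+\log\max\{x,y\}$. For the upper bound, test the new item alone. For the lower bound, run an algorithm for the larger collection while simulating the new item in its heavier status.
\item[(R3)] If $c>0$, $x'\le cx$ and $y'\le cy$, then changing the type of one item from $(x,y)$ to $(x',y')$ adds at most $\log c$ to $R$.
\end{enumerate}
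By (R1) and (R2), the limit
\[
  r(\tau)=\lim_{n\to\infty}\frac1nR(\text{$n$ items of type $\tau$})
\]
exists and is finite. We write $u^+=\max\{u,0\}$.

\begin{lemma} \label{pricelem}
For every type $\tau_0$ there is a function $G\colon(0,\infty)^2\to\mathbb R$ with $G(\tau_0)=r(\tau_0)$ and the following properties.
\begin{enumerate}
\item $\log\max\{x,y\}\le G(x,y)\le1+\log\max\{x,y\}$.
\item If $x'\le cx$ and $y'\le cy$, then $G(x',y')\le G(x,y)+\log c$.
\item Given $\tau_1=(x_1,y_1)$, $\tau_2=(x_2,y_2)$ and $y>0$, put
\[
  \tau_3=(x_1x_2,\,y),\qquad \tau_4=(x_1y_2/y,\ y_1/y).
\]
Then
\[
  G(\tau_1)+G(\tau_2)\le G(\tau_3)+G(\tau_4)^++G(\tau_2)^+.
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Part 1 confines each value of $G$ to a compact interval, and every other requirement is a closed condition on finitely many values. By Tychonoff's theorem, it suffices to define $G$ on an arbitrary finite set $\TT\ni\tau_0$ of types, and to meet the requirements that involve only types in $\TT$.

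For $\mu\in[0,\infty)^\TT$, let $R(\mu)$ refer to the collection with $\lfloor\mu_\tau\rfloor$ items of each type $\tau$. By (R1) and (R2), this function is subadditive and Lipschitz up to additive constants. Hence
\[
  F(\mu)=\lim_{n\to\infty}R(n\mu)/n
\]
exists, the convergence is uniform on bounded sets, and $F$ is Lipschitz, positively homogeneous and convex. A convex function is differentiable on a dense subset of the interior of its domain \cite[Thm.~25.5]{rock}. Let $\mu$ be a point of differentiability with all coordinates positive, and let $G=\nabla F(\mu)$.

Parts 1 and 2 follow by applying (R2) and (R3) to $\lfloor sn\rfloor$ items, and letting $n\to\infty$ and then $s\to0$.

For part 3, fix $s>0$ with $2s<\min_\tau\mu_\tau$, and take $J$ copies of the collection $n\mu$. In each copy, form $\lfloor sn\rfloor$ disjoint pairs, each with a first member of type $\tau_1$ and a second member of type $\tau_2$. A pair can be treated as a single item, which is defective if either member is. We work in $J$ rounds. In round $j$ we run an optimal algorithm on the batch consisting of
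\begin{itemize}
\item the unpaired items of copy $j$, with their own types;
\item the pairs of copy $j$, each given type $\tau_3$;
\item the first member of each pair that was found defective in round $j-1$, given type $\tau_4$;
\item the second member of each pair whose first member was found defective in round $j-1$, given type $\tau_2$.
\end{itemize}
If a pair is defective and its first member is not, then its second member is known to be defective without a test.

The weights used for a pair over its successive rounds multiply to the product of the original weights of its members. Indeed, if neither member is defective, the product is $x_1x_2$. If only the second is defective, it is $y\cdot x_1y_2/y=x_1y_2$. If the first is defective, it is $y\cdot y_1/y=y_1$ times the weight of the second.

After round $J$, only $O(n)$ pairs are unfinished, and we test their members individually. The total regret is therefore at most the sum of the values of $R$ on the $J$ batches, plus a term $O(n)$ that does not depend on $J$. Whatever the defective set, each batch has composition $n(\mu+v)+O(1)$, where
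\[
  v=s(e_3-e_1-e_2)+s'e_4+s''e_2,\qquad s',s''\in[0,s],
\]
and $e_i$ is the unit vector for $\tau_i$. Dividing by $Jn$, and letting $n\to\infty$ and then $J\to\infty$, gives $F(\mu)\le\max_{s',s''}F(\mu+v)$. By differentiability,
\[
  0\le s\big(G(\tau_3)-G(\tau_1)-G(\tau_2)+G(\tau_4)^++G(\tau_2)^+\big)+o(s),
\]
and part 3 follows as $s\to0$.

Finally, homogeneity gives $F(\mu)=\sum_\tau\mu_\tau G(\tau)$. Let $\mu$ tend to the unit vector for $\tau_0$ through points of differentiability, so that $F(\mu)\to r(\tau_0)$. The gradients are bounded, and any limit point of them satisfies parts 1--3 and $G(\tau_0)=r(\tau_0)$.
\end{IEEEproof}

We will only need the curve on which the price changes sign. Call a function $Y\colon(0,\infty)\to(0,1]$ \emph{admissible} if it is nondecreasing and satisfies
\begin{gather}
  Y(a)\ge\tfrac12\quad\text{for all }a>\ln2, \label{half}\\
  Y(a+b)\le\max\left\{\ee^{z-a}Y(b),\ \frac{Y(a)}{Y(z)}\right\} \label{main}
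\end{gather}
for all $a,b,z>0$. Taking $b=a$ and letting $z\downarrow\ln2$ gives
\begin{equation} \label{double}
  Y(2a)\le2Y(a).
\end{equation}

\begin{lemma} \label{curvelem}
Let $G$ be as in Lemma \ref{pricelem}. Then
\[
  Y(a)=\inf\{y>0:G(\ee^{-a},y)\ge0\}
\]
is admissible, and $G(\ee^{-a},y)\le0$ whenever $0<y\le Y(a)$.
\end{lemma}

\begin{IEEEproof}
By part 2 of Lemma \ref{pricelem}, $G$ is continuous and nondecreasing in each variable. This gives the last claim and the monotonicity of $Y$, and shows that $G(\ee^{-a},y)\ge0$ for $y>Y(a)$. Part 1 gives $Y\le1$ and \eqref{half}.

Suppose that $Y(z)>0$, and let $y$ exceed the right-hand side of \eqref{main}. Choose $y_1>Y(a)$ and $y_2>Y(b)$ such that $\ee^{-a}y_2/y\le\ee^{-z}$ and $y_1/y\le Y(z)$. We apply part 3 with $\tau_1=(\ee^{-a},y_1)$ and $\tau_2=(\ee^{-b},y_2)$. Here $G(\tau_1),G(\tau_2)\ge0$ and $G(\tau_4)\le G(\ee^{-z},Y(z))\le0$. Hence $G(\ee^{-a-b},y)\ge0$, so $Y(a+b)\le y$.

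This proves \eqref{main} whenever $Y(z)>0$, which is enough for \eqref{double}. Now \eqref{half} and \eqref{double} show that $Y$ is positive everywhere.
\end{IEEEproof}

\section{A functional inequality} \label{ineqsec}

Write $P(a)=1-\ee^{-a}$, so that
\[
  P(a+b)=\ee^{-a}P(b)+P(a).
\]
The function $P$ is admissible, and corresponds to every item costing exactly its information content. The aim of this section is to show that every admissible function is at least $P$ near zero.

Fix an admissible $Y$, and put
\[
  \rho=\frac YP,\qquad m=\inf_{0<a\le1/2}\rho(a),\qquad\delta=1-m.
\]
We assume that $\delta>0$, as otherwise there is nothing to prove. For $a\le1/2$, let $j$ be least with $2^ja>\ln2$. Then \eqref{half} and \eqref{double} give $Y(a)\ge2^{-j-1}\ge a/(4\ln2)$. Hence $m\ge1/3$ and $1/m\le1+3\delta$.

All constants in this section, including those in $O(\cdot)$, are absolute. Since $\delta$ may be arbitrarily small, it is important that every error in a bound on $Y$ carries a factor of $\delta$.

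We use \eqref{main} mainly through the following \emph{extension rule}. Suppose that $Y(b)\le y$. Given $a,\kappa>0$, put
\begin{equation} \label{ext}
  z=\ln\left(1+\frac{\kappa(\ee^a-1)}y\right),\qquad y'=\ee^{-a}y+\kappa P(a).
\end{equation}
Then
\begin{equation} \label{rule}
  \rho(a)\le\kappa\rho(z)\quad\Longrightarrow\quad Y(a+b)\le y'.
\end{equation}
Indeed, $\ee^{z-a}y=y'$ and $P(z)=\kappa P(a)/y'$, so both terms in \eqref{main} are at most $y'$. We call this \emph{extending by $a$ with factor $\kappa$}. Note that
\begin{equation} \label{track}
  y'-\kappa P(a+b)=\ee^{-a}\big(y-\kappa P(b)\big),
\end{equation}
so the condition $y\ge\kappa P(b)$ is preserved. If that condition holds and $a\le\min\{b/5,1/100\}$, then
\begin{equation} \label{safe}
  z\le\frac{\ee^a-1}{P(5a)}\le\frac12,\quad\text{and so}\quad\rho(z)\ge m.
\end{equation}

The first step passes from an upper bound at a single point to an upper bound on a whole interval. This is what overcomes the discreteness of pool sizes.

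\begin{lemma} \label{tunelem}
There are constants $\ell_0,C>0$ such that if $\ell\le\ell_0$ and $\rho(\ell)<1$, then $\rho\le1+C\delta$ on $[100\ell,101\ell]$.
\end{lemma}

\begin{IEEEproof}
Take $\ell_0$ sufficiently small. Let $\Gamma$ be the supremum of $(\rho-1)^+$ on $[100\ell,101\ell]$, and put $\gamma=\delta+\ell\Gamma$. By \eqref{double} we have $Y(101\ell)\le128Y(\ell)\le128\ell$, so $\Gamma\le1$. It suffices to show that $\Gamma=O(\gamma)$, since the term $\ell\Gamma$ can then be absorbed.

We start with $w\in[1/20,1/4]$. Write $w=b+n\ell$ with $b\in[100\ell,101\ell]$ and $n$ a nonnegative integer. Begin at $b$ with $y=(1/m+\Gamma)P(b)$, and extend $n$ times by $\ell$ with factor $1/m$. Each step is valid by \eqref{safe}. By \eqref{track} we obtain $Y(w)\le P(w)/m+\Gamma P(b)$. Since also $\rho(w)\ge m$,
\begin{equation} \label{pinch}
  |\ln\rho(w)|=O(\gamma)\qquad\text{for }w\in[1/20,1/4].
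\end{equation}

We next show that $\rho\le1+O(\gamma)$ on most of $[10\ell,11\ell]$. For $w$ in $W=[1/20,1/5]$, define
\begin{align*}
  \zeta(w)&=\ell+\ln\frac{Y(w+\ell)}{Y(w)},\\
  \zeta_0(w)&=\ell+\ln\frac{P(w+\ell)}{P(w)}=\ln\left(1+\frac{\ee^\ell-1}{P(w)}\right).
\end{align*}
Both $\zeta_0$ and its derivative are $O(\ell)$ on $W$. Since $1/P(1/20)>20$ and $1/P(1/5)<6$, the image $\zeta_0(W)$ contains $[10\ell,12\ell]$.

Extend once from $b=w$ and $y=Y(w)\ge mP(w)$, by $\ell$ with factor $1/m$. In \eqref{ext} we have $z\le\zeta_0(w)/m^2\le1/2$, so the step is valid. It gives $Y(w+\ell)\le\ee^{z-\ell}Y(w)$, that is, $\zeta(w)\le z$. Hence
\[
  \Phi=\zeta_0/m^2-\zeta\ge0\qquad\text{on }W.
\]
On the other hand, $\zeta(w)-\zeta_0(w)=\ln\rho(w+\ell)-\ln\rho(w)$. These functions are measurable because $Y$ is monotone, and \eqref{pinch} gives
\[
  \int_W(\zeta-\zeta_0)=\int_{1/5}^{1/5+\ell}\!\ln\rho-\int_{1/20}^{1/20+\ell}\!\ln\rho=O(\gamma\ell).
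\]
As $1/m^2-1=O(\delta)$, it follows that $\int_W\Phi=O(\gamma\ell)$. By Markov's inequality, $W'=\{w\in W:\Phi(w)>A\gamma\ell\}$ has measure $O(1/A)$. Fix the constant $A$ so large that $\zeta_0(W')$ has measure less than $\ell/2$. We may assume that $2A\gamma\le1$, since otherwise $\Gamma\le1<2A\gamma$ and we are done.

Let $w\in W\setminus W'$ and $z=\zeta_0(w)-2A\gamma\ell$, and suppose that $z\in[10\ell,11\ell]$. Then $z<\zeta(w)$, so $\ee^{z-\ell}Y(w)<Y(w+\ell)$. Thus \eqref{main}, with $a=\ell$ and $b=w$, must hold through its second term, and
\[
  Y(z)\le\frac{Y(\ell)}{Y(w+\ell)}\le\frac{P(\ell)}{mP(w+\ell)}=\frac{P(\zeta_0(w))}m.
\]
Since $P(\zeta_0(w))\le P(z)+2A\gamma\ell$, we get $\rho(z)\le1+O(\gamma)$. We have therefore found a constant $C'$ and a set $Z\subseteq[10\ell,11\ell]$, of measure greater than $\ell/2$, on which $\rho\le1+C'\gamma$.

Finally, let $w\in[100\ell,101\ell]$. Modulo $\ell$, the sets $Z$ and $w-Z$ each cover more than half of the circle, so they meet. Hence $w=z_1+n\ell+z_2$ with $z_1,z_2\in Z$ and $n$ a positive integer. Put $\kappa=(1+C'\gamma)/m$. Begin at $z_1$ with $y=\kappa P(z_1)$, and extend $n$ times by $\ell$ and then once by $z_2$, always with factor $\kappa$. Every step is valid by \eqref{safe}, and \eqref{track} gives $\rho(w)\le\kappa=1+O(\gamma)$. Thus $\Gamma=O(\gamma)$.
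\end{IEEEproof}

The second step shows that the deficit $\delta$ cannot be confined to small arguments.

\begin{lemma} \label{largelem}
There is a constant $t_1\in(0,1/2)$ such that $\rho(u)\le1-\delta/2$ for some $u\in[t_1,1/2]$.
\end{lemma}

\begin{IEEEproof}
Let $\lambda(t)=\min\{1,\inf_{[t,1/2]}\rho\}$. This is nondecreasing in $t$, and tends to $m$ as $t\to0$. We claim that there are constants $t_0\in(0,1/3)$ and $C_1>0$ such that
\begin{equation} \label{step}
  \rho(t)\ge\lambda(3t/2)-C_1\delta t\qquad\text{for all }t\le t_0.
\end{equation}

We may assume that $\kappa=\rho(t)/\lambda(3t/2)$ is less than $1$. Then $m\le\rho(t)\le\kappa<1$, so Lemma \ref{tunelem} applies with $\ell=t$. Take $w\in(\ln2,\ln2+t)$, and write $w=b+nt$ with $b\in[100t,101t]$. Begin at $b$ with $y=(1+C\delta)P(b)$, and extend $n$ times by $t$ with factor $\kappa$. By \eqref{track}, at each point $b'$ of this chain the current value of $y$ satisfies
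\[
  0\le y-\kappa P(b')\le(1+C\delta-\kappa)P(b)=O(\delta t).
\]
Before each step we have $b'<\ln2$, so $y/\kappa\le1/2+O(t)$. For $t_0$ small, the value of $z$ in \eqref{ext} is therefore at least $3t/2$, and by \eqref{safe} it is at most $1/2$. Hence $\kappa\rho(z)\ge\kappa\lambda(3t/2)=\rho(t)$, and every step is valid. By \eqref{half},
\[
  1/2\le Y(w)\le\kappa P(w)+O(\delta t).
\]
Letting $w\downarrow\ln2$ gives $\kappa\ge1-O(\delta t)$, which proves \eqref{step}.

For $s\le t_0$, applying \eqref{step} to each $t\in[2s/3,s]$ gives $\lambda(2s/3)\ge\lambda(s)-C_1\delta s$. Put $t_1=\min\{t_0,1/(12C_1)\}$, and sum over $s=(2/3)^jt_1$ for $j\ge0$. We obtain
\[
  m\ge\lambda(t_1)-3C_1\delta t_1\ge\lambda(t_1)-\delta/4.
\]
Hence $\lambda(t_1)\le1-3\delta/4$, and the lemma follows.
\end{IEEEproof}

The last step extends from the point $u$ to $\ln2$ at negligible cost, which contradicts \eqref{half}.

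\begin{lemma} \label{keylem}
There is an absolute constant $a_0\in(0,1/2)$ such that every admissible $Y$ satisfies $Y(a)\ge1-\ee^{-a}$ for all $a\le a_0$.
\end{lemma}

\begin{IEEEproof}
Let $\eta\le\min\{\ell_0,1/1000\}$ be a positive constant, sufficiently small in terms of $C$ and $t_1$. Put
\[
  \Lambda=8/t_1,\qquad J=\lceil1/\eta\rceil,\qquad a_0=\eta\Lambda^{-J}.
\]
Suppose that $\rho(\ell)<1$ for some $\ell\le a_0$, so that $\delta>0$.

Let $f_j$ be the infimum of $\rho$ on $(0,\ell\Lambda^j]$. Then $1>f_0\ge\dots\ge f_J\ge1-\delta$, so $f_j-f_{j+1}\le\eta\delta$ for some $j<J$. Choose $t\le\ell\Lambda^j$ with $\rho(t)<\min\{1,f_j+\eta\delta\}$. Then $t\le\eta$, and since $m\ge1/3$,
\begin{equation} \label{flat}
  \rho(t)\le\rho(z)+2\eta\delta\le(1+6\eta\delta)\rho(z)\quad\text{for }0<z\le\Lambda t.
\end{equation}

Take $u$ from Lemma \ref{largelem}. For $w\in(\ln2,1)$, write $w=u+a+nt$ with $a\in[100t,101t]$ and $n$ a nonnegative integer. Begin at $u$ with $y=(1-\delta/2)P(u)$. Extend once by $a$ with factor $(1+C\delta)/m$, and then $n$ times by $t$ with factor $1+6\eta\delta\le2$.

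Both factors are at least $1$, so at each point $b$ of the chain we have $y\ge(1-\delta/2)P(b)\ge t_1/2$. Here we used $\delta\le2/3$ and $P(t_1)\ge3t_1/4$. In the first step, \eqref{ext} therefore gives $z=O(\eta/t_1)\le1/2$. That step is valid because $\rho(a)\le1+C\delta$, by Lemma \ref{tunelem} applied to $t$. In the other steps $z\le4t/(t_1/2)=\Lambda t$, so they are valid by \eqref{flat}.

An extension by any $a'$ with factor $\kappa$ multiplies $y-P(b)$ by $\ee^{-a'}$ and adds $(\kappa-1)P(a')$ to it. Hence
\begin{align*}
  Y(w)-P(w)&\le-\ee^{-(w-u)}\frac\delta2P(u)+O(\delta t)+6\eta\delta\,nt\\
  &\le-\frac{\delta t_1}8+O(\eta\delta)\le-\frac{\delta t_1}{16}
\end{align*}
for $\eta$ small enough. Since $P(w)\to1/2$ as $w\downarrow\ln2$, this contradicts \eqref{half}.
\end{IEEEproof}

\section{The counting bound} \label{mainsec}

From now on, $p_0=1-\ee^{-a_0}<1/2$, and $h$ is the binary entropy function.

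\begin{theorem} \label{blockthm}
Let $0<p\le p_0$ and $\epsilon>0$. For all sufficiently large $n$, there is a deterministic adaptive algorithm that identifies every defective set among $n$ items, and that uses at most
\begin{equation} \label{block}
  k\log\frac1p+(n-k)\log\frac1{1-p}+\epsilon n
\end{equation}
tests whenever the defective set has size $k$, for every $0\le k\le n$.
\end{theorem}

\begin{IEEEproof}
Let $a=-\ln(1-p)\le a_0$ and $\tau_0=(1-p,p)=(\ee^{-a},P(a))$. Take $G$ and $Y$ from Lemmas \ref{pricelem} and \ref{curvelem}. Lemma \ref{keylem} gives $P(a)\le Y(a)$, so $r(\tau_0)=G(\tau_0)\le0$. The theorem now follows from the definition of $r$.
\end{IEEEproof}

\begin{theorem} \label{mainthm}
For every $\epsilon>0$ there is a $K_0$ such that, for all $K\ge K_0$ and all $N\ge K/p_0$,
\[
  \log\binom NK\le M(K,N)\le\log\binom NK+\epsilon K.
\]
Moreover, the zero-error capacity of adaptive group testing with $K\sim pN$ equals $1$ for every $p\in(0,p_0]$.
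\end{theorem}

Note that, for fixed $p$ and any fixed rate below $1$, it is enough to apply one finite decision tree from Theorem \ref{blockthm} to disjoint blocks of items. The blocks can be processed in parallel, so the pool sizes and the number of stages do not grow with $N$, and the running time is linear in $N$.

\begin{IEEEproof}
The lower bound is the counting bound. For the upper bound, by passing to subsequences, it suffices to treat sequences with $K\to\infty$ and $K/N\to p\in[0,p_0]$.

If $p>0$, Theorem \ref{blockthm} with $n=N$ gives $M(K,N)\le Nh(p)+o(N)$, which is $\log\binom NK+o(K)$. This also proves the claim about capacity.

Now let $p=0$. Fix a small $\pi\in(0,p_0]$, and choose the integer $j\ge0$ so that $2^jK/N\in(\pi/2,\pi]$. Along a further subsequence, $2^jK/N\to q\in[\pi/2,\pi]$. Fix $\eta>0$, and fix an algorithm on $n$ items satisfying \eqref{block} with $q$ and $\eta$ in place of $p$ and $\epsilon$.

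Split the items into $N'=\lceil N/2^j\rceil\sim K/q$ groups of size at most $2^j$, and place the groups in a queue. Repeatedly take $n$ groups from the queue and run the fixed algorithm, treating each group as one item. Discard the groups that contain no defective. In each other group, find one defective by binary search with at most $j$ tests, remove it, and return the group to the queue. Once fewer than $n$ groups remain, continue in the same way but test the groups one at a time.

In total, a group is found to be nondefective $N'$ times and defective $K$ times. In the final phase there are fewer than $n$ negative tests of groups, and each positive one costs $1\le\log(1/q)$. Hence the number of tests is at most
\begin{multline*}
  K\left(j+\log\frac1q\right)+N'\log\frac1{1-q}+\eta(N'+K)+n\\
  =K\log\frac NK+K\left(\frac1q\log\frac1{1-q}+\frac\eta q+\eta+o(1)\right).
\end{multline*}
The last bracket can be made arbitrarily close to $\log\ee$ by taking $\pi$ small and then $\eta$ small. Since $K\to\infty$ and $K=o(N)$, Stirling's formula gives $\log\binom NK=K\log(\ee N/K)-o(K)$, which completes the proof.
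\end{IEEEproof}

\section{Unknown prevalence and dependent items} \label{corrsec}

In this section we remove the need to know the prevalence, and then allow a general prior. Define
\[
  L_n(k)=\inf_{0<p\le p_0}\left(k\log\frac1p+(n-k)\log\frac1{1-p}\right).
\]
This equals $nh(k/n)$ for $k\le p_0n$. Otherwise it equals $nh(k/n)+nD(k/n\,\|\,p_0)$, where $D$ is the binary relative entropy in bits. We use the standard estimate
\begin{equation} \label{types}
  \binom nk\ge\frac{2^{nh(k/n)}}{n+1}.
\end{equation}

\begin{theorem} \label{univthm}
For every $\epsilon>0$ and all sufficiently large $N$, there is a deterministic algorithm that is not told $K$, identifies every defective set, and uses at most $L_N(K)+\epsilon N$ tests. Hence $\log\binom NK+o(N)$ tests suffice simultaneously for all $K\le p_0N$.
\end{theorem}

\begin{IEEEproof}
We use the follow-the-leader argument from online learning \cite[Sec.~3.2]{CBL}. Fix a small $\eta>0$ with $p_0/\eta$ an integer. Choose $n$ so that Theorem \ref{blockthm} holds with error term $\eta n$ for each $p$ in the grid $\{\eta,2\eta,\dots,p_0\}$. Split the items into blocks of size $n$, and test the fewer than $n$ leftover items individually.

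If block $t$ contains $k$ defectives, let $c_t(p)=k\log\frac1p+(n-k)\log\frac1{1-p}$. Put $q_1=\eta$, and let $q_{t+1}$ minimise $c_1+\dots+c_t$ over $[\eta,p_0]$. Solve block $t$ using the algorithm for $q_t$ rounded up to the grid. This takes at most $c_t(q_t)+4\eta n$ tests.

The number $q_{t+1}$ is the fraction of defectives in the first $t$ blocks, clipped to $[\eta,p_0]$, so $|q_{t+1}-q_t|\le1/t$. Also, $c_t$ is $(2n/\eta)$-Lipschitz on this interval. Induction on $t$ gives $\sum_{s\le t}c_s(q_{s+1})\le\sum_{s\le t}c_s(q_{t+1})$. Hence
\[
  \sum_tc_t(q_t)\le\min_{\eta\le p\le p_0}\sum_tc_t(p)+\frac{2n}\eta(1+\ln N).
\]
The minimum is at most $L_N(K)+3\eta N$. So the number of tests is at most $L_N(K)+7\eta N+o(N)$. The last claim follows from \eqref{types}.
\end{IEEEproof}

Call a distribution $Q$ on the subsets of $\{1,\dots,N\}$ \emph{dilute} if, whatever the statuses of the other items, each item is defective with conditional probability at most $p_0$. No independence, symmetry or mixing is assumed. For example, any mixture of product distributions whose probabilities are at most $p_0$ is dilute.

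\begin{theorem} \label{corrthm}
For every $\epsilon>0$ there is an $N_0$ such that the following holds. For every $N\ge N_0$ and every dilute $Q$, some deterministic algorithm identifies each defective set $\K$ using at most
\[
  \log\frac1{Q(\K)}+\epsilon N
\]
tests.
\end{theorem}

Note that, by Kraft's inequality, even arbitrary yes/no questions cannot beat $\log(1/Q(\K))$ for every $\K$.

\begin{IEEEproof}
Fix $n$ so large that Theorem \ref{univthm} holds on $n$ items with error term $\epsilon n/3$, and that $\log(n+2)\le\epsilon n/3$. Put $\eta=p_0^n$, so that $\eta\le2^{-L_n(k)}$ for all $k$.

We resolve the items in blocks of size $n$. Let $Q'$ be the distribution of the unresolved items, conditioned on the statuses found so far. (If these have probability zero, the bound is vacuous and we finish by individual testing.) Colour each set of at most $n$ unresolved items by the $Q'$-probability that all its members are defective, rounded down to a multiple of $2^{-n}\eta$. By Ramsey's theorem there is a number $B$, depending only on $n$ and $\eta$, with the following property. If at least $B$ items are unresolved, then some $n$ of them form a block in which the colour of a subset depends only on its size. We run the algorithm of Theorem \ref{univthm} on this block.

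Let $X$ be the random pattern of statuses on the block, and let $x$ be the true pattern, with $|x|=k$ defectives. By inclusion--exclusion, the probabilities of any two patterns with $k$ defectives differ by at most $\eta$. Hence
\[
  Q'(X=x)\le\eta+Q'(|X|=k)\Big/\binom nk.
\]
Since $Q$ is dilute, $|X|$ is stochastically dominated by a $\mathrm{Bin}(n,p_0)$ variable. For $k>p_0n$, the Chernoff bound therefore gives $Q'(|X|=k)\le2^{-nD(k/n\,\|\,p_0)}$. For $k\le p_0n$ we bound this probability by $1$. In both cases, \eqref{types} yields
\[
  Q'(X=x)\le(n+2)\,2^{-L_n(k)}.
\]
So the block costs at most $\log(1/Q'(X=x))+2\epsilon n/3$ tests.

When fewer than $B$ items remain, we test them individually. The product of the conditional probabilities of the blocks is at least $Q(\K)$. The total number of tests is thus at most $\log(1/Q(\K))+2\epsilon N/3+B$, and we take $N_0=3B/\epsilon$.
\end{IEEEproof}

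\section{Conclusions and future work}

We have shown that, below an absolute prevalence $p_0$, deterministic adaptive group testing meets the counting bound in the worst case up to $o(K)$ tests. Up to $o(N)$ tests, neither knowledge of $K$ nor independence between the items is needed.

Our argument is an existence proof. The decision trees in Theorem \ref{blockthm} can be found by exhaustive search, but we have no bound on the block length, and hence no rate for the $o(K)$ term. The value of $p_0$ that the proof gives is extremely small. It would be interesting to find the largest prevalence at which the zero-error capacity equals $1$, and to decide whether $M(K,N)-\log\binom NK$ stays bounded at low prevalence. At the other end of the range, our results do not address the conjecture of Hu, Hwang and Wang \cite{HHW} that individual testing is optimal for $N\le3K$.

\end{document}
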